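\documentclass[english]{amsart}
\usepackage{babel,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{quest*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mat}{\text{-}\mathrm{Mat}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
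\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Localization Sequence for the $K$-theory of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $K$-theory spectrum of matroids over any field, and over Krasner's hyperfields $L/(1+\m^n)$ for any discretely valued field $L$ with infinite residue field. Apart from a summand coming from loops, the first is Quillen's $K$-theory, and the second is determined by a logarithmic localization sequence.
\end{abstract}
\maketitle

{\hypersetup{hidelinks}\tableofcontents}

\section{Introduction}

Matroids with coefficients, in the sense of Baker and Bowler \cite{BB}, make it possible to do linear algebra without an addition. The coefficients form an idyll $F$, in which one can multiply and can say which formal sums are zero. Matroids over a field are vector configurations, and other idylls give ordinary, oriented and valuated matroids. The oldest arithmetic examples are the hyperfields $L_n=L/(1+\m^n)$ of a valued field $L$, with which Krasner \cite{Kra} and Deligne \cite{Del} compared local fields of different characteristics. A matroid over $L_n$ is a system of Pl\"ucker coordinates known to $n$ significant digits. It need not come from a vector configuration over $L$.

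\medskip

Restriction and contraction behave like subspaces and quotients, so matroids have an algebraic $K$-theory. For ordinary matroids it was introduced by Eppolito, Jun and Szczesny \cite{EJS}, who found that $K_0\cong\Z^2$ and that the $K$-groups contain the stable homotopy groups of spheres. Jun, Sistko and Wright \cite{JSW} defined $K(F\Mat)$ for all perfect idylls $F$. They obtained $K_0\cong\Z^2$ regardless of $F$, and suggested in their Remark 5.6 that higher $K$-theory may be needed to see the coefficients. Wittich \cite{Wit} then showed that $K_1\cong\Z/2\Z$ for ordinary matroids and conjectured a description of their spectrum.

\medskip

This leaves the question of what $K(F\Mat)$ knows about $F$, and of whether it deserves to be called the $K$-theory of $F$. We first show that for every idyll there is a natural splitting
$$K(F\Mat)\simeq \Sigma^\infty_+BF^\times\vee\Kb(F),$$
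in which the first summand comes from loops. The second summand extends Quillen's $K$-theory from fields to idylls:

\begin{thm*}[Theorem \ref{fields}]
For every field $k$ there is a natural equivalence $\Kb(k)\simeq K(k)$.
\end{thm*}

Our main result concerns coefficients over which matroids have no ambient vector space. To a commutative local ring $R$ and a non-unit $t\in R$ we attach an idyll $R\langle t\rangle$ with unit group $R^\times\times\Z$, in which $t$ has been inverted formally. The element $t$ may be nilpotent or zero. If $L$ has discrete valuation ring $\OO$ and uniformizer $\pi$, then $\OO\langle\pi\rangle=L$ and $(\OO/\m^n)\langle\pi\rangle=L_n$. We write $R\dq t$ for the derived quotient, that is, for the Koszul algebra of $t$.

\begin{thm*}[Theorem \ref{main}]
If the residue field of $R$ is infinite, there is a natural cofiber sequence
$$K(R\dq t)\longrightarrow K(R)\longrightarrow\Kb(R\langle t\rangle)$$
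whose first map is the transfer.
\end{thm*}

For $R=\OO$ and $t=\pi$ this is Quillen's localization sequence. For nilpotent $t$ the ring $R[1/t]$ is zero, but the matroids still carry the $K$-theory of the missing generic point. Indeed, Krasner's approximation of $L$ by the $L_n$ turns out to be valid in $K$-theory:

\begin{cor*}[Corollary \ref{krasner}]
Let $L$ be a complete discretely valued field with infinite perfect residue field. Then $K(L)\to\lim_n\Kb(L_n)$ is an equivalence after profinite completion.
\end{cor*}

Already the first level contains classes that one would not expect from tropical data. Matroids over $\kappa\langle0\rangle$ are $\Z$-valuated matroids with leading coefficients in the field $\kappa$, and their $K$-theory sees the additive structure of $\kappa$:

\begin{cor*}[Corollary \ref{forms}]
For a field $\kappa$ of characteristic zero we have
$$\Kb_n(\kappa\langle0\rangle)\cong K_n(\kappa)\oplus K_{n-1}(\kappa)\oplus\Omega^{n-3}_{\kappa/\Q}\oplus\Omega^{n-5}_{\kappa/\Q}\oplus\cdots.$$
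\end{cor*}

Sequences of the above shape are characteristic of logarithmic invariants. Rognes, Sagave and Schlichtkrull \cite{RSS} established them for logarithmic topological Hochschild homology, and for a non-zero-divisor $t$, Lundemo \cite{Lun} constructed a category of logarithmic modules whose $K$-theory sits in such a sequence. Our theorem thus says that the restriction and contraction of matroids produce a logarithmic $K$-theory of the pair $(R,t)$.

\medskip

The proof has three steps. First we show that killing loops has the same effect as inverting all inclusions of spanning subsets. Next we equip a matroid with a chain of weights, which is a contractible choice. The weights reduce the matroid to a cyclic chain of $R$-modules, and generic extensions show that this reduction loses nothing up to homotopy. Finally, we compute the $K$-theory of cyclic chains.

Several of the ingredients have a history. Configurations in general position have been used to study the homology of general linear groups since \cite{Sus} and \cite{BMS}, and adding free elements is the key move of \cite{Wit}. Our reductions are a version over rings of residue matroids \cite{BP} and flocks \cite{BDP}, and the chains of weights are modeled on membranes in the affine building \cite{JSY}. Cyclic chains are parabolic bundles \cite{BV}, and the semiorthogonal decomposition that we use for them is familiar from root stacks; see \cite{SST}.

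\medskip

Section 2 recalls matroids over idylls and defines $R\langle t\rangle$. Section 3 proves the splitting and treats fields. Section 4 compares matroids over $R\langle t\rangle$ with cyclic chains, and Section 5 contains the main result and its consequences.

\section{The Category of Matroids over an Idyll}

We fix notation in this section and refer to \cite{BB} and \cite{JSW} for the basic facts.

\begin{de}
An idyll is a set $F=F^\times\sqcup\{0\}$, where $F^\times$ is an abelian group and $0$ is absorbing, together with a proper ideal $N_F$ of the semiring $\mathbb{N}[F^\times]$ that contains $1+a$ for exactly one $a\in F^\times$. This $a$ is denoted by $-1$, and the formal sums in $N_F$ are called null.
\end{de}

A field is an idyll in the evident way. For a field $L$ and a subgroup $U\subset L^\times$, Krasner's quotient $L/U$ is the idyll in which a sum is null if its terms have representatives adding up to zero. We are mainly interested in the following family.

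\begin{de}
Let $R$ be a commutative local ring and let $t\in R$ be a non-unit. The idyll $R\langle t\rangle$ has unit group $R^\times\times\tau^{\Z}$, where $\tau$ is a formal symbol. For $a=u\tau^k$ and an integer $\mu\le k$ we put
$$v(a)=k\qquad\text{and}\qquad[a]_\mu=ut^{k-\mu}\in R,$$
and we put $v(0)=\infty$ and $[0]_\mu=0$. A sum $\sum a_i$ is null if $\sum[a_i]_\mu=0$ for all $\mu\le\min v(a_i)$.
\end{de}

It is enough to test $\mu=\min v(a_i)$. We will frequently use that $[a]_\mu[b]_\nu=[ab]_{\mu+\nu}$. Since $R$ is local and $t$ is a non-unit, the minimal valuation in a non-empty null sum is attained at least twice. In particular, $1+a$ is null only for $a=-1\in R^\times$.

\begin{ex}\label{examples}
Let $L$ be a discretely valued field with valuation ring $\OO$, maximal ideal $\m=(\pi)$ and residue field $\kappa$. Sending $\tau$ to $\pi$ identifies $\OO\langle\pi\rangle$ with $L$. It also identifies $(\OO/\m^n)\langle\pi\rangle$ with $L_n=L/(1+\m^n)$ for $n\ge1$. Indeed, if the terms of a sum have minimal valuation zero, then changing representatives changes its value precisely by the elements of $\m^n$. In particular, $L_1=\kappa\langle0\rangle$.
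\end{ex}

\begin{de}
An $F$-matroid $M$ of rank $r$ on a finite set $E$ is a non-zero alternating function $\varphi\colon E^r\to F$, taken up to a factor in $F^\times$, such that the Pl\"ucker sum
\begin{equation}\label{GP}
\sum_{k=0}^r(-1)^k\varphi(z_0,\dotsc,\widehat{z_k},\dotsc,z_r)\,\varphi(z_k,y_2,\dotsc,y_r)
\end{equation}
is null for all $z_0,\dotsc,z_r,y_2,\dotsc,y_r\in E$.
\end{de}

Bases, ranks and closures refer to the underlying matroid, whose bases form the support of $\varphi$. Up to scalars, the circuits of $M$ are the non-zero functions $X\colon E\to F$ given by $X_{z_k}=(-1)^k\varphi(z_0,\dotsc,\widehat{z_k},\dotsc,z_r)$ on $r+1$ distinct elements and by zero elsewhere. The cocircuits are the non-zero multiples $Y$ of the functions $\varphi(-,y_2,\dotsc,y_r)$. Thus \eqref{GP} says that circuits and cocircuits are orthogonal, meaning that $\sum_eX_eY_e$ is null.

For a basis $B$ and elements $b\in B$ and $e\in E$, we write
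$$a_{be}=\varphi(B\text{ with $e$ in place of $b$})/\varphi(B).$$
The fundamental cocircuit $Y^b$ is the function $e\mapsto a_{be}$. For $e\notin B$, the fundamental circuit of $e$ has the value $1$ at $e$, the value $-a_{be}$ at $b\in B$, and vanishes elsewhere.

\medskip

A flag on $M$ is a sequence $\emptyset=A_0\subset A_1\subset\dotsb\subset A_n=E$, with repetitions allowed. The level of $e$ is the least $j$ with $e\in A_j$. A flag basis is a basis $B$ such that $B\cap A_j$ spans $A_j$ for every $j$. Flag bases exist, and they satisfy
\begin{equation}\label{triangular}
e\in A_j\text{ and }a_{be}\ne0\quad\Longrightarrow\quad b\in A_j.
\end{equation}
For $i\le j$, the minor $A_j/A_i=(M|A_j)/A_i$ is the $F$-matroid on $A_j\setminus A_i$ obtained by inserting the elements of $B$ outside $A_j\setminus A_i$ into $\varphi$. It does not depend on the flag basis $B$, and forming minors is transitive. The set $B\cap(A_j\setminus A_i)$ is a basis of this minor, and it has the same coefficients $a_{be}$ as in $M$.

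An isomorphism $M\to M'$ is a monomial matrix $e\mapsto g_e\sigma(e)$, with $\sigma$ bijective and $g_e\in F^\times$, such that $\varphi(e_1,\dotsc,e_r)$ is proportional to $g_{e_1}\dotsm g_{e_r}\varphi'(\sigma e_1,\dotsc,\sigma e_r)$. An embedding is an isomorphism onto a restriction. We often transport structure along an embedding and treat it as an inclusion.

\section{Spanning Embeddings and the K-theory of Fields}

Let $S_n(F)$ be the groupoid of $F$-matroids with a flag $A_0\subset\dotsb\subset A_n$. A monotone map $\theta\colon[k]\to[n]$ acts by passing to $A_{\theta(k)}/A_{\theta(0)}$ with its induced flag. Direct sum makes $|S_\bullet(F)|$ a connected $E_\infty$-space. We identify such spaces with connected spectra and put
$$K(F\Mat)=\Sigma^{-1}|S_\bullet(F)|.$$
For perfect $F$ this is the flag model of the $K$-theory of the proto-exact category of pointed $F$-matroids from \cite{JSW}; compare Lemma 2.4.9 of \cite{DK} and Section 3 of \cite{Wit}. We have only dropped the base point, on which isomorphisms act trivially. Fields are perfect, and so is $R\langle t\rangle$ by Remark \ref{perfect}. All comparison maps below respect direct sums and hence are maps of spectra. All $K$-theory is connective.

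\begin{de}
A spanning embedding $(M,A_\bullet)\to(M',A'_\bullet)$ is an embedding such that $A_j=A'_j\cap E$ and $A_j$ spans $A'_j$ for all $j$. We write $wS_n(F)$ for the category of flagged $F$-matroids and spanning embeddings, and we set $\Kb(F)=\Sigma^{-1}|wS_\bullet(F)|$.
\end{de}

A spanning embedding sends flag bases to flag bases, so it induces spanning embeddings of the minors $A_j/A_i$. Hence $wS_\bullet(F)$ is indeed a simplicial category.

To compare it with $S_\bullet(F)$, we use the subcategory $lS_n(F)\subset wS_n(F)$ of those embeddings which only add loops. A superscript $0$ will indicate matroids of rank zero. For a category $\CC$, let $N_m\CC$ be the groupoid of strings of $m$ composable morphisms. Recall that $|N_\bullet\CC|\simeq|\CC|$, by Lemma 1.6.5 of \cite{Wal}.

\begin{lem}\label{loops}
The sequence $|S^0_\bullet(F)|\to|S_\bullet(F)|\to|lS_\bullet(F)|$ is a split cofiber sequence of spectra.
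\end{lem}

\begin{proof}
Recording the first matroid of a string and the loops added at each step gives an equivalence $N_mlS_\bullet(F)\simeq S_\bullet(F)\times S^0_\bullet(F)^m$, and similarly in rank zero. Therefore the square
$$\begin{array}{ccc}
|S^0_\bullet(F)|&\longrightarrow&|N_mlS^0_\bullet(F)|\\
\downarrow&&\downarrow\\
|S_\bullet(F)|&\longrightarrow&|N_mlS_\bullet(F)|
\end{array}$$
is a pushout of spectra. After realizing in $m$, the upper right corner is contractible, because the empty matroid is initial in $lS_n^0(F)$. Replacing a matroid by the matroid of rank zero on the same set defines a retraction of the left vertical map.
\end{proof}

The next lemma contains the main idea of this section. An element spanned by earlier elements can be postponed along the flag until it drops off the end.

\begin{lem}\label{slide}
The inclusion $|lS_\bullet(F)|\to|wS_\bullet(F)|$ is an equivalence.
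\end{lem}

\begin{proof}
Let $S'_n\subset S_n(F)$ and $wS'_n\subset wS_n(F)$ be the full subcategories of loopless matroids. We make them simplicial by forming a minor and then deleting its loops. This is functorial, as a loop stays a loop in every minor containing it. Deleting loops defines simplicial functors $lS_\bullet(F)\to S'_\bullet$ and $wS_\bullet(F)\to wS'_\bullet$. In each degree they are right adjoint to the inclusions and hence homotopy equivalences. It thus suffices to show that $|S'_\bullet|\to|N_mwS'_\bullet|$ is an equivalence for every $m$.

By taking images in the last matroid, we may replace $N_mwS'_n$ with the groupoid $T_n$ of loopless flagged matroids $(M,A_\bullet)$ together with subsets $E^0\subset\dotsb\subset E^m=E$ such that $A_j\cap E^0$ spans $A_j$ for all $j$. The groupoid $S'_n$ is the part where $E^0=E$, and restriction to $E^0$ is a simplicial retraction onto it. Given an object of $T_n$ and a monotone map $\chi\colon[n]\to[1]$, put
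$$A^\chi_j=\begin{cases}A_j\cap E^0&\text{if }\chi(j)=0,\\ A_j&\text{if }\chi(j)=1.\end{cases}$$
Let $h(M,\chi)\in T_n$ be $M|A_n^\chi$ with the flag $A^\chi_\bullet$ and the subsets $E^i\cap A_n^\chi$. The sets $A^\chi_j$ and $A_j$ have the same closure. So for $\theta\colon[k]\to[n]$, both $\theta^*h(M,\chi)$ and $h(\theta^*M,\chi\theta)$ are the restriction of $M/A_{\theta(0)}$ with flag
$$A^\chi_{\theta(j)}\setminus\cl(A_{\theta(0)}),\qquad 0\le j\le k,$$
and with the subsets induced by the $E^i$. Hence $h\colon T_\bullet\times\Delta^1\to T_\bullet$ is a simplicial homotopy from the retraction to the identity.
\end{proof}

\begin{prop}\label{splitting}
For every idyll $F$ there is a natural equivalence $K(F\Mat)\simeq\Sigma^\infty_+BF^\times\vee\Kb(F)$.
\end{prop}

\begin{proof}
The groupoid of matroids of rank zero is that of finite free $F^\times$-sets, and $S^0_\bullet(F)$ is its bar construction. The Barratt--Priddy--Quillen--Segal theorem \cite{Seg} gives $\Sigma^{-1}|S^0_\bullet(F)|\simeq\Sigma^\infty_+BF^\times$. Now we apply Lemmas \ref{loops} and \ref{slide}.
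\end{proof}

For an exact category $\PP$, we write $S_n(\PP)$ for the groupoid of $n$-simplices in Waldhausen's construction, so that $K(\PP)=\Sigma^{-1}|S_\bullet(\PP)|$.

\begin{thm}\label{fields}
For every field $k$ we have $\Kb(k)\simeq K(k)$, and thus $K(k\Mat)\simeq\Sigma^\infty_+Bk^\times\vee K(k)$.
\end{thm}

\begin{proof}
A $k$-matroid $M$ on $E$ is the same as a quotient $V(M)$ of $k^E$, namely the quotient by its circuits. The spaces $V(A_j/A_i)$ define a simplicial functor $wS_\bullet(k)\to S_\bullet(\mathrm{Vect}_k)$. By Quillen's Theorem A \cite{Qui73}, it suffices to see that the comma category over a flag $V_1\subset\dotsb\subset V_n$ is contractible. Its objects are finite families of vectors with levels, such that the vectors of level at most $j$ span $V_j$. Its morphisms are the monomial injections compatible with vectors and levels. We fix one such family $D_0$. Disjoint union of families gives natural transformations $D\to D\sqcup D_0\leftarrow D_0$, which contract the category.
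\end{proof}

For instance, the $\mathbb{F}_2$-matroids are the binary matroids. By \cite{Qui72}, their $K$-group in degree $2i-1$ is $\pi_{2i-1}(\mathbb{S})\oplus\Z/(2^i-1)\Z$.

\section{Weights and Cyclic Chains}

From now on $F=R\langle t\rangle$. The last proof took the union of two configurations inside a vector space, and no such space is available over $F$. In this section we replace it with a collection of $R$-modules which play the role of its lattices.

\medskip

Let $M$ be an $F$-matroid of rank $r$ on $E$. A weight is a vector $x\in\R^E$. Weights are transported along an isomorphism $e\mapsto g_e\sigma(e)$ by $x'_{\sigma(e)}=x_e+v(g_e)$.

\begin{de}
A basis $B$ is adapted to $x$ if $v(a_{be})\ge x_b-x_e$ for all $b\in B$ and $e\in E$. For $x\in\Z^E$, we let $P_x(M)$ be the $R$-module with generators $e_x$ for $e\in E$ and relations
$$\sum_e[X_e]_{\mu+x_e}\,e_x=0,$$
where $X$ is a circuit and $\mu$ is an integer with $\mu\le\min_e(v(X_e)-x_e)$.
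\end{de}

One should think of $e_x$ as $\tau^{x_e}e$. Accordingly, an isomorphism acts on this generator through the component of $g_e$ in $R^\times$. Every basis minimizing $v(\varphi(B))+\sum_{b\in B}x_b$ is adapted to $x$, so adapted bases exist.

Suppose that $Y\colon E\to F$ is non-zero and orthogonal to all circuits. We put
$$\nu(Y)=\min_e\,(v(Y_e)+x_e)\qquad\text{and}\qquad\overline{Y}(e_x)=[Y_e]_{\nu(Y)-x_e}.$$
On the relation above, $\overline{Y}$ takes the value $\sum_e[X_eY_e]_{\mu+\nu(Y)}=0$. So we obtain a linear form $\overline{Y}\colon P_x(M)\to R$. The value $\overline{Y}(e_x)$ is a unit exactly when the minimum $\nu(Y)$ is attained at $e$. In particular, $\overline Y$ is surjective.

\begin{lem}\label{lattice}
Let $x\in\Z^E$ and let $B\subset E$ have $r$ elements. Then $B$ is a basis adapted to $x$ if and only if the $b_x$ with $b\in B$ generate $P_x(M)$. In this case they form a basis of $P_x(M)$, the forms $\overline{Y^b}$ are the dual basis, and
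\begin{equation}\label{expansion}
e_x=\sum_{b\in B}[a_{be}]_{x_b-x_e}\,b_x\qquad\text{for all }e\in E.
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be adapted. The fundamental circuit of $e\notin B$ with $\mu=-x_e$ gives \eqref{expansion}, so the $b_x$ generate. We have $\nu(Y^b)=x_b$ and hence $\overline{Y^b}(b'_x)=\delta_{bb'}$, so they are independent.

Conversely, let the $b_x$ generate. If $B$ did not span $M$, some cocircuit $Y$ would vanish on $B$, contradicting the surjectivity of $\overline{Y}$. So $B$ is a basis. The surjective form $\overline{Y^b}$ vanishes on $b'_x$ for $b'\ne b$ and must be a unit on $b_x$. This means that $\nu(Y^b)=x_b$ for all $b$, which says that $B$ is adapted.
\end{proof}

\begin{rem}\label{perfect}
The lemma shows that $F$ is perfect, that is, that a function $X$ orthogonal to all cocircuits is orthogonal to every function $Y$ orthogonal to all circuits. We may assume that their supports meet. Take $x_e=v(X_e)$ on the support of $X$, and take $x_e$ so large elsewhere that $\nu(Y)=\min v(X_eY_e)$. The element $\xi=\sum[X_e]_{x_e}e_x$ is killed by all the $\overline{Y^b}$ and is therefore zero. Thus $\sum[X_eY_e]_{\nu(Y)}=\overline{Y}(\xi)=0$.
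\end{rem}

To pass from one weight to another, we need the maps between these modules. An $m$-chain of weights is a sequence
$$x^0\ge x^1\ge\dotsb\ge x^m\ge x^0-(1,\dotsc,1)$$
in $\Z^E$. These are the $m$-simplices of the Freudenthal triangulation of $\R^E$, which is cut out by the hyperplanes $x_e\in\Z$ and $x_e-x_f\in\Z$.

For $x\ge y$, the rule $e_x\mapsto t^{x_e-y_e}e_y$ sends relations to relations and defines a map $P_x(M)\to P_y(M)$. Moreover, $x$ and $x-(1,\dotsc,1)$ have the same relations, so we identify their modules. An $m$-chain of weights therefore gives an object $P(M)$ of the following kind, with $P^a=P_{x^a}(M)$.

\begin{de}
A cyclic $m$-chain is a diagram of $R$-modules
$$P^0\to P^1\to\dotsb\to P^m\to P^0$$
in which going once around, starting from any vertex, is multiplication by $t$. For $0\le i\le m$, let $\Lambda_i$ be the cyclic chain with $R$ at every vertex, in which the arrow entering vertex $i$ is $t$ and all other arrows are identities. We let $\PP_m$ be the category of cyclic chains isomorphic to finite direct sums of the $\Lambda_i$.
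\end{de}

We have $\Hom(\Lambda_i,P)=P^i$. So the $\Lambda_i$ are projective generators with local endomorphism ring $R$, and by the Krull--Schmidt theorem $\PP_m$ consists of all finitely generated projective cyclic chains. Omitting and repeating vertices makes $\PP_\bullet$ a simplicial split exact category, with $\PP_0$ the category of finitely generated free $R$-modules.

As we go around a chain of weights, the coordinate of each $e\in E$ drops on exactly one arrow. If this arrow enters vertex $i$, we say that $e$ has type $i$. The elements $e_{x^a}$ then define a map $\Lambda_i\to P(M)$.

\begin{de}
Given a flagged $F$-matroid with an $m$-chain of weights, a good basis is a flag basis adapted to all of $x^0,\dotsc,x^m$. The objects of the category $W_{m,n}$ are the objects of $wS_n(F)$ with an $m$-chain of weights admitting a good basis. Its morphisms are the spanning embeddings which respect the weights and send good bases to good bases.
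\end{de}

It suffices to check the last condition on a single good basis. Indeed, the induced map $P(M)\to P(M')$ is then an isomorphism, and Lemma \ref{lattice} applies to all other good bases. A good basis stays good for subchains and induces good bases of the minors $A_j/A_i$. It follows that $W_{\bullet,\bullet}$ is a bisimplicial category.

\begin{prop}\label{forget}
For every $n$, forgetting the weights is an equivalence $|W_{\bullet,n}|\to|wS_n(F)|$.
\end{prop}

\begin{proof}
We fix a simplex $M^0\subset\dotsb\subset M^k=M$ in the nerve of $wS_n(F)$ and let $E^0\subset E$ be the ground sets of $M^0$ and $M$. It is enough to show that the simplicial set of its lifts is weakly contractible.

For a basis $B$ of $M$, let $C_B\subset\R^E$ be the set of weights to which $B$ is adapted. It is a convex subcomplex of the Freudenthal triangulation. The simplicial set of lifts realizes to $C=\bigcup C_B$, where $B$ runs over the flag bases contained in $E^0$.

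Let $u\in\Z^E$ be the sum of the indicator vectors of $E^0,A_1,\dotsc,A_n$. For $B$ as above, \eqref{triangular} shows that $a_{be}\ne0$ implies $u_b\ge u_e$. Hence $C-su\subset C$ for all $s\ge0$. Moreover, the flag bases contained in $E^0$ are exactly the bases maximizing $\sum_{b\in B}u_b$. So if $Z\subset\R^E$ is compact and $s$ is large, then for all $x\in Z$ any basis minimizing $v(\varphi(B))+\sum_{b\in B}(x_b-su_b)$ is one of them. This gives $Z-su\subset C$.

In particular, $C$ is non-empty. A sphere in $C$ bounds a disk in $\R^E$, and translation by $-su$ moves the disk into $C$ while keeping the sphere inside $C$.
\end{proof}

Next we pass from weighted matroids to cyclic chains. For an object of $W_{m,n}$ with good basis $B$, Lemma \ref{lattice} shows that $P(A_j/A_i)$ is the direct sum of one $\Lambda$ for each $b\in B\cap(A_j\setminus A_i)$. For $i\le i'$ and $j\le j'$, we map $P(A_j/A_i)$ to $P(A_{j'}/A_{i'})$ by sending the generators from $A_{i'}$ to zero and all others to themselves. By \eqref{triangular} and \eqref{expansion}, these maps are well defined, and in terms of $B$ they are the standard inclusions and projections. We thus obtain a bisimplicial functor
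$$\Pi\colon W_{m,n}\to S_n(\PP_m).$$
We write $P_j=P(A_j/A_0)$. The following lemma allows us to adjoin a sufficiently general element of $P_j$ to the matroid.

\begin{lem}\label{generic}
Let $M\in W_{m,n}$ have positive rank, let $0\le i\le m$ and let $1\le j\le n$. There are finitely many surjective linear forms on $P^i_j$ with the following property. Call $q\in P^i_j$ generic for $M$ if all of them send $q$ to a unit. Then every generic $q$ determines a morphism $M\to M+q$ in $W_{m,n}$ which adds a single element $p$ of level $j$ and type $i$ with $p_{x^i}=q$. If $M\to M'$ is a morphism and $q$ is generic for both, then it extends by $p\mapsto p$ to a morphism $M+q\to M'+q$.
\end{lem}

\begin{proof}
For $y\in E^{r-1}$, let $Y_y$ be the restriction of $\varphi(-,y)$ to $A_j$. It is orthogonal to the circuits of $M|A_j$, since these are circuits of $M$. Our linear forms are the $\overline{Y_y}$ for $Y_y\ne0$, taken with respect to $x^i$. For generic $q$, we extend $\varphi$ to an alternating function on $E\sqcup\{p\}$ by
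$$\varphi(p,y)=\overline{Y_y}(q)\,\tau^{\nu(Y_y)}\quad\text{if }Y_y\ne0,\qquad\varphi(p,y)=0\quad\text{if }Y_y=0.$$
This definition is compatible with isomorphisms, so we may rescale and assume $x^i=0$. We choose a good basis $B$ and write $q=\sum c_bb_{x^i}$, where $b$ runs over $B\cap A_j$. For all such $b$ and all $\mu\le v(\varphi(p,y))$, we then have
\begin{equation}\label{linear}
v(\varphi(b,y))\ge v(\varphi(p,y))\qquad\text{and}\qquad[\varphi(p,y)]_\mu=\sum_bc_b[\varphi(b,y)]_\mu.
\end{equation}

We check that the sums \eqref{GP} are null. This is automatic if an entry is repeated among the $z_k$ or among the $y_k$. Let $\mu$ be a lower bound for the valuations of the terms, and let $s\in R$ be the result of applying $[-]_\mu$ to the terms and adding. If $p$ occurs exactly once, it occurs in exactly one factor of each term. By \eqref{linear}, $s$ is then a linear combination of the corresponding expressions with $p$ replaced by $b$, and these vanish because $M$ is an $F$-matroid.

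Otherwise we may assume that $z_0=p=y_r$, so the term with $k=0$ is zero. Applying \eqref{linear} to both factors gives $s=\sum_{b,b'}c_bc_{b'}s_{bb'}$, where $s_{bb'}$ is formed from the terms with $k\ge1$ of the Pl\"ucker sum with $z_0=b$ and $y_r=b'$. All these terms have valuation at least $\mu$. The omitted term is
$$T_{bb'}=\varphi(z_1,\dotsc,z_r)\,\varphi(b,y_2,\dotsc,y_{r-1},b').$$
It also has valuation at least $\mu$, since a null sum attains its minimal valuation twice. Hence $s_{bb'}=-[T_{bb'}]_\mu$. This is alternating in $b$ and $b'$, so $s=0$. We have thus defined an $F$-matroid.

We give $p$ the level $j$ and the weights $x_p^a=1$ for $a<i$ and $x^a_p=0$ for $a\ge i$. Since $x^i=0$, we have $x^a_b\le x^a_p$ for all $a$ and $b$. Taking $y=B\setminus\{b\}$ shows that $a_{bp}=c_b\in R^\times$ for $b\in A_j$, and that $a_{bp}=0$ otherwise. So $B$ is still a good basis, and \eqref{expansion} gives $p_{x^i}=q$.

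Finally, let $M\subset M'$ be a morphism and let $y\in E^{r-1}$. The function $Y'_y$ on $A'_j$ extends $Y_y$. If it is non-zero, its linear form is surjective. As $P^i_j$ is generated by the elements of $A_j$, the minimum $\nu(Y'_y)$ is attained on $A_j$. Therefore $\nu(Y'_y)=\nu(Y_y)$ and $\overline{Y'_y}=\overline{Y_y}$, so both matroids give the same value of $\varphi(p,y)$. The basis $B$ is good for both extensions, which finishes the proof.
\end{proof}

\begin{prop}\label{reduce}
If the residue field of $R$ is infinite, then $\Pi\colon W_{m,n}\to S_n(\PP_m)$ is a homotopy equivalence for all $m$ and $n$.
\end{prop}

\begin{proof}
We fix an object of $S_n(\PP_m)$ with flag $P_1\subset\dotsb\subset P_n=P$. Let $\DD$ be the category of objects $M\in W_{m,n}$ together with an isomorphism from $\Pi(M)$ to this object. By Theorem A, it suffices to show that $\DD$ is weakly contractible.

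There is a decomposition $P\cong\Lambda_{i_1}\oplus\dotsb\oplus\Lambda_{i_r}$, with levels $j_1,\dotsc,j_r$, such that $P_j$ is the sum of the summands of level at most $j$. It is given by elements $q_l\in P^{i_l}_{j_l}$, and we call such a tuple a frame. A frame defines an object of $\DD$, namely the free matroid on elements $p_1,\dotsc,p_r$ of these types and levels, with weights as in Lemma \ref{generic}. So $\DD$ is non-empty. If we replace $q_l$ by any element of $P^{i_l}_{j_l}$ whose $l$-th coordinate is a unit, we again have a frame, since this amounts to a triangular automorphism of $P$ preserving the flag.

Now let $\DD_0\subset\DD$ be a full subcategory with finitely many objects. A vector space over an infinite field is not a finite union of hyperplanes. Hence, given finitely many surjective linear forms on a free $R$-module, some element is sent to a unit by all of them. We can therefore modify $q_1,\dotsc,q_r$ in turn so that they remain a frame and $q_l$ is generic for $M+q_1+\dotsb+q_{l-1}$ for every $M\in\DD_0$. By Lemma \ref{generic},
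$$M\longmapsto M^+=M+q_1+\dotsb+q_r$$
is a functor $\DD_0\to\DD$ with a natural transformation $M\to M^+$.

The new elements $p_1,\dotsc,p_r$ generate every $P^a$. By Lemma \ref{lattice} they form a basis of $M^+$ adapted to every $x^a$. Exactly $\rk(A_j)$ of them have level at most $j$, so this basis is good. The restriction of $M^+$ to it is the object $D$ defined by the frame, which does not depend on $M$. The natural transformations $M\to M^+\leftarrow D$ show that $|\DD_0|\to|\DD|$ is null-homotopic. Every finite subcomplex of $|\DD|$ lies in some $|\DD_0|$, so we are done.
\end{proof}

Propositions \ref{forget} and \ref{reduce} together give the result of this section.

\begin{cor}\label{chains}
If the residue field of $R$ is infinite, then $\Kb(R\langle t\rangle)\simeq|K(\PP_\bullet)|$. This equivalence is natural for local homomorphisms $(R,t)\to(R',t')$.
\end{cor}

\section{Computing the K-theory of Valuated Matroids with Coefficients}

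It remains to compute $|K(\PP_\bullet)|$. Let $R\dq t$ be the differential graded algebra $R[\epsilon]/(\epsilon^2)$ with $|\epsilon|=1$ and $d\epsilon=t$. It is quasi-isomorphic to $R/t$ if $t$ is a non-zero-divisor. The transfer is the map induced by the restriction of scalars
$$f\colon\Perf(R\dq t)\to\Perf(R).$$

We use Waldhausen's relative construction $S_\bullet(f)$. An object of the stable $\infty$-category $S_m(f)$ is a sequence $P^0\to\dotsb\to P^m$ in $\Perf(R)$ together with a lift of the diagram of cofibers $P^b/P^a$ to $\Perf(R\dq t)$. By additivity, the functors
$$c_0(P)=P^0\qquad\text{and}\qquad c_a(P)=P^a/P^{a-1}\quad\text{for }1\le a\le m$$
induce an equivalence $K(S_m(f))\simeq K(R)\times K(R\dq t)^m$. Moreover, there is a cofiber sequence
\begin{equation}\label{relative}
K(R\dq t)\xrightarrow{\ f\ }K(R)\longrightarrow|K(S_\bullet(f))|.
\end{equation}
For both facts, see Proposition 1.5.5, its proof, and Corollary 1.5.7 of \cite{Wal}.

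\begin{prop}\label{parabolic}
There is a natural equivalence of simplicial spectra $K(\PP_\bullet)\simeq K(S_\bullet(f))$.
\end{prop}

\begin{proof}
Let $\CC_m$ be the stable $\infty$-category of bounded complexes in $\PP_m$, that is, of perfect complexes of cyclic chains. The Gillet--Waldhausen theorem \cite[Theorem 1.11.7]{TT} gives $K(\PP_m)\simeq K(\CC_m)$.

Let $P$ be such a complex and let $a\le b$. We write $\alpha\colon P^a\to P^b$ for the composite along the chain and $\beta\colon P^b\to P^a$ for the composite along the rest of the cycle, so that $\alpha\beta=t$ and $\beta\alpha=t$. On $\Cone(\alpha)=P^b\oplus P^a[1]$ we define $\epsilon(y,z)=(0,\beta y)$. Then $\epsilon^2=0$ and $d\epsilon+\epsilon d=t$, so the cone is a module over $R\dq t$. It is perfect, because for $P=\Lambda_i$ it is either acyclic or free of rank one. This construction is strictly functorial in the pair $a\le b$ and commutes with omitting and repeating vertices. So it defines a simplicial exact functor $\CC_\bullet\to S_\bullet(f)$, and we have to show that
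$$(c_0,\dotsc,c_m)\colon K(\CC_m)\to K(R)\times K(R\dq t)^m$$
is an equivalence.

Put $Q_0=\Lambda_0$. For $i\ge1$, let $Q_i$ be the cone of the map $\Lambda_0\to\Lambda_i$ given by $1\in\Lambda_i^0$. The complex $Q_i^a$ is acyclic for $a<i$. For $i\le a\le m$ it is the cone of $t\colon R\to R$, with identities from each of these vertices to the next. Thus $c_a(Q_i)\simeq0$ whenever $a\ne i$. Furthermore, $c_0(Q_0)=R$ and $c_i(Q_i)\simeq c_i(\Lambda_i)=R\dq t$ for $i\ge1$.

For $j\ge1$ we have $\RHom(\Lambda_0,Q_j)=Q^0_j\simeq0$, and therefore
$$\RHom(Q_i,Q_j)\simeq\RHom(\Lambda_i,Q_j)=Q_j^i.$$
This vanishes for $i<j$. The $Q_i$ generate $\CC_m$, so their thick subcategories $\langle Q_i\rangle$ form a semiorthogonal decomposition, and additivity yields $K(\CC_m)\simeq\prod_iK(\langle Q_i\rangle)$.

Under the identification above, the map that $c_i$ induces on the endomorphisms of $Q_i$ for $i\ge1$ is the inclusion
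$$Q_i^i\longrightarrow\Cone(Q_i^{i-1}\to Q_i^i)=\RHom_{R\dq t}(c_i(\Lambda_i),c_i(Q_i)).$$
It is a quasi-isomorphism, as $Q_i^{i-1}$ is acyclic. Hence $c_i$ restricts to an equivalence $\langle Q_i\rangle\simeq\Perf(R\dq t)$. Likewise $c_0$ restricts to an equivalence $\langle Q_0\rangle\simeq\Perf(R)$. So $(c_0,\dotsc,c_m)$ is a diagonal matrix of equivalences.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $R$ be a commutative local ring with infinite residue field and let $t\in R$ be a non-unit. Then $K(R\langle t\rangle\Mat)\simeq\Sigma^\infty_+B(R^\times\times\Z)\vee\Kb(R\langle t\rangle)$, and there is a cofiber sequence
$$K(R\dq t)\longrightarrow K(R)\longrightarrow\Kb(R\langle t\rangle)$$
whose first map is the transfer. Both are natural for local homomorphisms $(R,t)\to(R',t')$.
\end{thm}

\begin{proof}
The splitting is Proposition \ref{splitting}. Corollary \ref{chains} and Proposition \ref{parabolic} identify $\Kb(R\langle t\rangle)$ with the last term of \eqref{relative}.
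\end{proof}

Let us apply this to Krasner's hyperfields. We write $\kappa[\epsilon]=\kappa\dq0$ for the exterior algebra on a generator of degree one.

\begin{cor}\label{krasner}
Let $L$ be a discretely valued field with infinite residue field $\kappa$.
\begin{enumerate}
\item[(i)] For every $n\ge1$ there is a cofiber sequence $K(\kappa[\epsilon])\to K(\OO/\m^n)\to\Kb(L_n)$.
\item[(ii)] The maps $K(\OO)\to\lim_nK(\OO/\m^n)$ and $K(L)\simeq\Kb(L)\to\lim_n\Kb(L_n)$ have equivalent fibers.
\item[(iii)] Suppose that $L$ is complete, and that $[\kappa:\kappa^p]<\infty$ if $\kappa$ has characteristic $p>0$. Then $K(L)\to\lim_n\Kb(L_n)$ is an equivalence after profinite completion.
\end{enumerate}
\end{cor}

\begin{proof}
We have $(\OO/\m^n)\dq\pi\simeq\kappa\otimes^{\mathbb{L}}_{\OO}\OO/\m^n$. Resolving $\OO/\m^n$ by the Koszul algebra with $d\epsilon_n=\pi^n$ identifies this with $\kappa[\epsilon_n]$. Now (i) follows from Theorem \ref{main} and Example \ref{examples}.

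The transition maps send $\epsilon_{n+1}$ to $\pi\epsilon_n=0$ and so factor through the augmentation to $\kappa$. Hence the map $K(\OO\dq\pi)\simeq K(\kappa)\to\lim_nK(\kappa[\epsilon_n])$ is an equivalence. Comparing the cofiber sequence for $(\OO,\pi)$ with the limit of those for $(\OO/\m^n,\pi)$ gives (ii).

For (iii) we use the continuity theorem of Clausen, Mathew and Morrow \cite{CMM}. It states that if $A$ is a noetherian $I$-adically complete ring and $\ell$ is a prime such that the Frobenius of $A/\ell$ is finite, then $K(A)\to\lim_nK(A/I^n)$ is an $\ell$-adic equivalence. Under our assumptions this applies to $(\OO,\m)$ for every prime $\ell$.
\end{proof}

For $n=1$ the sequence splits, and in characteristic zero we can write down all the groups.

\begin{cor}\label{forms}
For every infinite field $\kappa$ we have $\Kb(\kappa\langle0\rangle)\simeq K(\kappa)\vee\Sigma K(\kappa[\epsilon])$. If $\kappa$ has characteristic zero, then
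$$\Kb_n(\kappa\langle0\rangle)\cong K_n(\kappa)\oplus K_{n-1}(\kappa)\oplus\bigoplus_{w\ge1}\Omega^{n-1-2w}_{\kappa/\Q}.$$
\end{cor}

\begin{proof}
Let $g\colon\Perf(\kappa[\epsilon])\to\Perf(\kappa)$ be base change along the augmentation. The sequence $\epsilon\kappa\to\kappa[\epsilon]\to\kappa$ gives a cofiber sequence of exact functors $\Sigma g\to f\to g$. By additivity the transfer is null, which proves the first claim.

Now let $\kappa$ have characteristic zero. The augmentation splits $K_*(\kappa[\epsilon])$ into $K_*(\kappa)$ and relative groups. The fiber of $BGL(\kappa[\epsilon])\to BGL(\kappa)$ is an Eilenberg--MacLane space of a rational vector space, so the relative groups are rational. By Goodwillie's theorem \cite{Goo}, the relative group in degree $n-1$ is therefore the relative cyclic homology of $\kappa[\epsilon]\to\kappa$ over $\Q$ in degree $n-2$.

The Hochschild mixed complex of $\Q[\epsilon]$ is equivalent to its de Rham complex; see \cite[Section 5.4]{Lod}. In weight $w\ge1$ this has the basis $\epsilon(d\epsilon)^{w-1}$ and $(d\epsilon)^w$, so it is a free mixed complex on a generator of degree $2w-1$. By the K\"unneth formula, the weight $w$ part of $HC_{n-2}(\kappa[\epsilon])$ is $HH_{n-1-2w}(\kappa)\cong\Omega^{n-1-2w}_{\kappa/\Q}$.
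\end{proof}

The assumption on the residue field entered the proof of Theorem \ref{main} only once, when we chose generic elements in Proposition \ref{reduce}. Over a finite residue field such elements need not exist, so our argument does not cover the hyperfields attached to $\Q_p$ or $\mathbb{F}_p(\!(\pi)\!)$.

\begin{quest*}
Does Theorem \ref{main} hold for $R=\OO/\m^n$ and $t=\pi$ when the residue field is finite, at least after inverting its characteristic?
\end{quest*}

\end{document}
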